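\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\varepsilon}
\newcommand{\PR}{\mathcal P}
\newcommand{\cM}{\mathcal M}
\newcommand{\cD}{\mathcal D}
\newcommand{\cR}{\mathcal R}
\newcommand{\one}{\mathbf 1}

\title{Conduction of FitzHugh--Nagumo pulses\\ through a general metric graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the FitzHugh--Nagumo system with slow recovery on a metric graph $\Omega$ formed by an arbitrary bounded center graph $D$ and outer paths $\Omega_1,\ldots,\Omega_N$. A nerve pulse arrives from infinity along $\Omega_i$, and we ask whether it passes into $\Omega_j$. Although the system has no comparison principle, we show that for a small recovery rate $\ep$ the answer is governed by the limit profile that Matano and Jimbo attached to the scalar bistable equation. If the scalar front propagates into $\Omega_j$, then an excitation front enters $\Omega_j$ after a bounded delay and travels forever. If the scalar front is strictly blocked, then $\Omega_j$ stays unexcited for a time of order at least $1/\ep$. If the scalar front invades $\Omega$ completely, then the solution converges uniformly to one exact traveling pulse on each $\Omega_j$ $(j\ne i)$, and to rest elsewhere. For star graphs we obtain the critical branching ratio in closed form. The main tool is a stability theorem for the fast pulse whose basin of attraction does not shrink as $\ep\to0$.
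\end{abstract}

\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

One of the oldest reasons for studying waves on metric graphs is a question from physiology: does an action potential get through a region where an axon branches? Goldstein and Rall \cite{GR} found numerically that it fails when the daughter branches are too thick. Most of the rigorous work that followed deals with the scalar bistable equation, which models only the upstroke of the action potential. In the present paper we treat the FitzHugh--Nagumo system itself. We first construct a solution that represents a pulse coming from infinity. We then show that the threshold between prompt conduction and block is the same as for the scalar equation, whatever the shape of the graph. Finally, in the case of complete invasion, we follow the whole pulse through the graph and determine its behavior as $t\to\infty$.

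\subsection{Equations on a metric graph}

Let $D$ be a connected, bounded, finite metric graph, and let
\[
\Omega=D\cup\Omega_1\cup\cdots\cup\Omega_N\qquad(N\ge2),
\]
where each \emph{outer path} $\Omega_l$ is a half-line $x_l\ge0$ attached to a vertex of $D$ at $x_l=0$. Each edge has a constant thickness $\rho>0$, which serves as a weight in all integrals. The operator $\Delta$ is $\partial_x^2$ on the edges, with continuity and the Kirchhoff condition $\sum\rho\,\partial_\nu u=0$ at the vertices. We study bounded continuous solutions of
\begin{equation}\label{FHN}
u_t=\Delta u+f(u)-w,\qquad w_t=\ep(u-\gamma w),\qquad f(u)=u(1-u)(u-a).
\end{equation}
The constants $0<a<\frac12$ and $0<\gamma<4$ are fixed, and $\ep>0$ is small. Setting $w=0$ in the first equation gives the bistable equation
\begin{equation}\label{scalar}
u_t=\Delta u+f(u).
\end{equation}
On $\R$ it has the traveling front $\phi(x-ct)$, where $\phi(z)=(1+e^{z/\sqrt2})^{-1}$ and $c=(1-2a)/\sqrt2$.

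Fix an index $i$. We use the following results of Matano and Jimbo \cite[Theorems 1.3, 2.1, 2.2]{MJ}.
\begin{itemize}\setlength\itemsep{0pt}
\item[(S1)] Equation \eqref{scalar} on $\Omega$ has exactly one entire solution $0<\widehat u_i<1$ such that
\[
\sup_{\Omega_i}|\widehat u_i-\phi(-x_i-ct)|+\sup_{\Omega\setminus\Omega_i}\widehat u_i\to0\qquad(t\to-\infty).
\]
It increases in $t$ to a stationary solution $\widehat v_i$, the \emph{limit profile}.
\item[(S2)] Along each $\Omega_j$ $(j\ne i)$, $\widehat v_i$ tends to $1$ or to $0$. This limit is the \emph{propagation index} $\PR(i,j)$.
\item[(S3)] $\widehat v_i$ lies below every stationary supersolution that has values in $[0,1]$ and tends to $1$ along $\Omega_i$.
\end{itemize}
One speaks of \emph{complete invasion} when $\widehat v_i\equiv1$. On $[0,1]$ the function $f$ decreases as $a$ increases. Hence, by (S3), there is a threshold $a_{ij}\in[0,\frac12]$, depending only on the graph, such that $\PR(i,j)=1$ for $a<a_{ij}$ and $\PR(i,j)=0$ for $a>a_{ij}$.

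\subsection{Formulation of the problem}

For small $\ep$, system \eqref{FHN} on $\R$ has a traveling wave $(U,W)(x-c_\ep t)$ that decays exponentially at both ends, the \emph{fast pulse} \cite{Ca,Ha,JKL}. It consists of a front close to $\phi$, an excited plateau of length of order $1/\ep$, a back, and a slowly decaying tail. A precise description is given in Section~\ref{ss:pulse}.

\begin{df}
A bounded entire solution of \eqref{FHN} on $\Omega$ is an \emph{incoming solution} (from $\Omega_i$) if
\[
\mathcal I(t):=\sup_{\Omega_i}\big|(u,w)-(U,W)(-x_i-c_\ep t)\big|+\sup_{\Omega\setminus\Omega_i}|(u,w)|\to0\qquad(t\to-\infty).
\]
\end{df}

\begin{thm}[Incoming solution]\label{thm:incoming}
For all small $\ep$ an incoming solution exists. There are $C,\mu>0$, independent of $\ep$, such that every incoming solution satisfies
\begin{equation}\label{incoming}
\mathcal I(t)\le Ce^{\mu t}\qquad(t\le0).
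\end{equation}
As $\ep\to0$, incoming solutions converge to $(\widehat u_i,0)$ locally uniformly in $\R\times\Omega$, and for each fixed $t$ uniformly on $\Omega\setminus\Omega_i$.
\end{thm}

Our problem is to describe these solutions for large $t$, with $\ep$ fixed. This does not follow from the convergence to $\widehat u_i$. On the time scale $1/\ep$ the variable $w$ reaches order one, the back arrives at $D$, and the solution is far from any solution of \eqref{scalar}.

Let us review earlier work. For the scalar equation, the sharp criterion on star graphs goes back to Pauwelussen \cite{Pa1,Pa2} and to Jimbo and Morita \cite{JM}. General center graphs are treated in \cite{MJ}, and pinning on a periodic graph in \cite{MOS}. For the FitzHugh--Nagumo system, Pauwelussen \cite{Pa2} gave sufficient conditions for block. We know of no earlier proof that a pulse passes through a junction at which the total thickness changes.

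On the line, Jones \cite{Jo} and Yanagida \cite{Ya} proved that the fast pulse is stable; see also \cite{CRS}. This was extended in \cite{TBS} to surfaces close to a straight cylinder. In these results the admissible size of the perturbation depends on $\ep$. They cannot be applied here, because a junction perturbs the pulse by an amount of order one. Terman \cite{Te} proved that a large stimulus propagates on the line when $f$ is piecewise linear. Chen \cite{Ch} justified the singular limit of related systems on bounded intervals of slow time.

\subsection{Organization of the paper}

The results are stated in Section~\ref{s:main}. Section~\ref{s:prelim} collects properties of the fast pulse, a linear estimate that replaces the comparison principle away from the front and the back, and a lemma on scalar fronts on a half-line. The proofs are in Section~\ref{s:proof}. We first prove the uniform stability of the pulse (Section~\ref{ss:stab}). We use it to control the solution while the front and the back are far from $D$ (Section~\ref{ss:quiet}), and then study the moments at which they cross $D$ (Section~\ref{ss:cross}). Section~\ref{ss:last} treats conduction and block.

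%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Main results}\label{s:main}

Throughout this section, $(u,w)$ is any incoming solution from $\Omega_i$, and $j\ne i$.

\subsection{Conduction and block}

The first two theorems hold for every center graph $D$.

\begin{thm}[Conduction]\label{thm:conduction}
Suppose that $\PR(i,j)=1$. For every $\delta>0$ there are $T,\ep_0>0$ such that the following holds for $\ep\le\ep_0$. For every $t\ge T$ there is $\xi(t)$ with $|\xi(t)-ct|\le\delta t$ and
\[
|u(t,x_j)-\phi(x_j-\xi(t))|+|w(t,x_j)|\le\delta\qquad\text{for all }x_j\ge\xi(t)-1/\delta .
\]
\end{thm}

\begin{thm}[Block]\label{thm:block}
Suppose that $a>a_{ij}$. For every $\delta>0$ there are $R,\tau,\ep_0>0$ such that, for $\ep\le\ep_0$,
\[
u(t,x_j)\le\delta\qquad\text{for all }t\le\tau/\ep,\ \ x_j\ge R .
\]
\end{thm}

Thus, for $a<a_{ij}$, the excitation enters $\Omega_j$ after a delay that is bounded as $\ep\to0$, and it never dies out. For $a>a_{ij}$, the delay is infinite or at least comparable to the duration of the whole pulse. In particular, the graphs with partial and one-way propagation constructed in \cite{MJ} can be analyzed for \eqref{FHN} by computing scalar thresholds only.

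\subsection{Splitting of the pulse}

Our main theorem gives the complete large-time behavior in the case of complete invasion.

\begin{thm}[Splitting]\label{thm:split}
Suppose that $\widehat v_i\equiv1$. Then for all small $\ep$ there are numbers $y_j$ $(j\ne i)$ such that
\[
\sum_{j\ne i}\sup_{\Omega_j}\big|(u,w)(t,x_j)-(U,W)(x_j-c_\ep t-y_j)\big|+\sup_{D\cup\Omega_i}|(u,w)(t,\cdot)|\to0
\]
exponentially as $t\to\infty$.
\end{thm}

So exactly one pulse leaves along each of the other outer paths. Nothing is reflected into $\Omega_i$, and no activity remains in $D$, even if $D$ contains cycles.

Suppose now that $\Omega$ is a star graph, and let $R_i=\rho_i^{-1}\sum_{j\ne i}\rho_j$, where $\rho_l$ is the thickness of $\Omega_l$. In the cable model of an axon the thickness is proportional to the diameter raised to the power $3/2$, so $R_i$ is the geometric ratio of \cite{GR}. Put $F(u)=\int_0^uf$. By \cite[Theorem 2.13]{MJ}, $\widehat v_i\equiv1$ if $F(1)+(R_i^2-1)F(a)>0$, and otherwise $\PR(i,j)=0$ for all $j\ne i$. Since $12F(1)=1-2a$ and $12F(a)=-a^3(2-a)$, we obtain the following.

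\begin{cor}[Star graphs]
Let
\[
R_*(a)=\sqrt{\frac{(1-a)^3(1+a)}{a^3(2-a)}} .
\]
If $R_i<R_*(a)$, the conclusion of Theorem~\ref{thm:split} holds. If $R_i>R_*(a)$, the conclusion of Theorem~\ref{thm:block} holds for every $j\ne i$.
\end{cor}

\subsection{Uniform stability of the fast pulse}

The proofs rest on the following result for the line. Here and below, $\|\cdot\|$ is the supremum norm.

\begin{thm}[Uniform basin of attraction]\label{thm:basin}
There are $\delta_0,\nu,C,\ep_0>0$ with the following property. Let $\ep\le\ep_0$, and let $(u,w)$ solve \eqref{FHN} on $\R$ with uniformly continuous initial data such that $\delta:=\|(u,w)(0)-(U,W)\|\le\delta_0$. Then, for some $y\in\R$,
\[
\|(u,w)(t)-(U,W)(\cdot-c_\ep t-y)\|\le C\delta\,\ep^{-1}e^{-\nu\ep t}\qquad(t\ge0).
\]
\end{thm}

The point is that $\delta_0$ does not depend on $\ep$. Such a perturbation can move the back by a distance of order $\delta/\ep$ relative to the front, so the solution may leave every small neighborhood of the translates of the pulse before it returns. We therefore follow the front and the back separately. These two degrees of freedom correspond to the two critical eigenvalues found in \cite{Jo,Ya}, but the proof uses no spectral theory for the system.

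\begin{rem}[What is not proved]
Theorem~\ref{thm:block} does not exclude a later excitation of $\Omega_j$, caused by negative values of $w$, and it does not cover $a=a_{ij}$. When $\PR(i,j)=1$ but $\widehat v_i\not\equiv1$, we describe only the leading edge of the transmitted wave. We do not prove that the incoming solution is unique; the theorems apply to each one.
\end{rem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}\label{s:prelim}

Constants $C$ never depend on $\ep$, which is always assumed to be small.

\subsection{The cubic and the fast pulse}\label{ss:pulse}

Put $b=\frac23(1+a)$, $w^*=f(b)>0$, $k=a/4$ and $\eta=k/4$. A direct computation gives
\begin{equation}\label{cubic}
f(b-u)=w^*-f(u),\qquad f'\le-k\ \text{ on }\ I_-:=(-\infty,k]\ \text{ and on }\ I_+:=[b-k,\infty).
\end{equation}
Hence $u$ solves $u_t=\Delta u+f(u)-w^*$ if and only if $b-u$ solves \eqref{scalar}. Since $\gamma<4$, we have $f(u)<u/\gamma$ for $u>0$, and so $b>\gamma w^*$. For $w$ near $[0,w^*]$, let $h_\pm(w)$ be the root of $f=w$ in $I_\pm$. On $[0,w^*]$ we have $h_-\le0$ and $b\le h_+\le1$.

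The fast pulse solves
\[
U''+c_\ep U'+f(U)-W=0,\qquad c_\ep W'+\ep(U-\gamma W)=0 .
\]
It is constructed as a perturbation of a singular homoclinic orbit \cite{Ca,Ha,JKL}; see \cite{CRS} for pointwise estimates. We use this fact in the following form. After a translation, there are numbers $Z=Z_\ep$ such that the following holds as $\ep\to0$.
\begin{itemize}\setlength\itemsep{0pt}
\item[(P1)] $c_\ep\to c$ and $\ep Z\to Z_0>0$. In $C^1_{\rm loc}(\R)$,
\[
(U,W)(z)\to(\phi(z),0),\qquad (U,W)(z-Z)\to(b-\phi(z),w^*).
\]
\item[(P2)] $\sup_{z\ge0}|W|\to0$ and $\sup_{\R}\operatorname{dist}(W,[0,w^*])\to0$. If the distance from $z_\ep$ to $\{0,-Z\}$ tends to infinity, then $U(z_\ep)-h_\pm(W(z_\ep))\to0$, with the sign $+$ for $z_\ep\in(-Z,0)$ and $-$ otherwise.
\end{itemize}
In particular $U\le\phi+o(1)$ on $\R$, and $|U|\le\phi+o(1)$ on $[0,\infty)$. There is also $L_0$ such that, at distance at least $L_0$ from $\{0,-Z\}$,
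\begin{equation}\label{core}
U\ge b-k/4\ \text{ on }(-Z,0),\qquad U\le k/4\ \text{ elsewhere.}
\end{equation}
The function $U'$ is uniformly bounded and solves $(U')''+c_\ep(U')'+f'(U)U'=W'$. The maximum principle on the three intervals in \eqref{core}, followed by interior estimates, gives
\begin{equation}\label{deriv}
|W'|\le C\ep,\qquad |U'|+|U''|\le C\big(\ep+e^{-\eta|z|}+e^{-\eta|z+Z|}\big).
\end{equation}

Fix $M$ so large that $f(M)<-M/\gamma$, $f(-M)>M/\gamma$, and the rectangle $\{|u|\le M,\ |w|\le M/\gamma\}$ contains the pulse in its interior. By the maximum principle this rectangle is positively invariant, as in \cite{RS}. All solutions on $\Omega$ considered below lie in it. In particular $|w_t|\le C\ep$.

\subsection{A linear estimate}

On $\Omega$ or on $\R$, consider bounded solutions of
\begin{equation}\label{linear}
p_t=\Delta p-\kappa(t,x)p-q+A,\qquad q_t=\ep(p-\gamma q+B)\qquad(t\ge0),
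\end{equation}
where $\kappa$ is bounded and $\kappa\ge k$. Given a point $x_0$, put
\[
\omega=e^{-4\eta\operatorname{dist}(\cdot,x_0)},\qquad [h]^2=h(x_0)^2+\int\omega h^2 .
\]
On $\Omega$, let $\Theta=1$ on $D$ and $\Theta=\cosh(\eta x_l)$ on $\Omega_l$, and put $\|h\|_\Theta=\|h/\Theta\|$.

\begin{lem}\label{lem:linear}
{\rm(a)} For every $x_0$,
\[
q(t,x_0)^2\le Ce^{-\gamma\ep t/2}\big(\ep[p(0)]^2+[q(0)]^2\big)+C\ep\int_0^te^{-\gamma\ep(t-\tau)/2}\big([A]^2+[B]^2\big)\,d\tau .
\]
{\rm(b)} On $\Omega$, if $B=0$ and $0<\nu\le\gamma/8$, then
\[
\|(p,q)(t)\|_\Theta\le Ce^{-\nu\ep t}\|(p,q)(0)\|_\Theta+C\sup_{\tau\le t}e^{-\nu\ep(t-\tau)}\|A(\tau)\|_\Theta .
\]
\end{lem}

\begin{proof}
We localize the classical energy of the system (cf.\ \cite{RS}). Let $\mathcal E=\int\omega(\ep p^2+q^2)$. In $\mathcal E'$ the terms $pq$ cancel, and the vertex terms vanish by the Kirchhoff condition. Since $|\omega_x|\le k\omega$, Young's inequality gives
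\[
\mathcal E'+\frac{\gamma\ep}2\mathcal E+\ep\int\omega\Big(p_x^2+\frac k4p^2\Big)\le C\ep\int\omega(A^2+B^2).
\]
Also $p(x_0)^2\le C\int\omega(p_x^2+p^2)$. Hence $\ep\int_0^te^{-\gamma\ep(t-\tau)/2}p(\tau,x_0)^2d\tau$ is bounded by the right-hand side in (a). Now (a) follows from the Cauchy--Schwarz inequality and
\[
q(t,x_0)=e^{-\gamma\ep t}q(0,x_0)+\ep\int_0^te^{-\gamma\ep(t-\tau)}(p+B)(\tau,x_0)\,d\tau .
\]

Let $\Lambda(t)$ be the right-hand side in (b). Since $[h]\le C\Theta(x_0)\|h\|_\Theta$, part (a) gives $\|q(t)\|_\Theta\le C\Lambda(t)$. The function $e^{\nu\ep t}\Lambda(t)$ is nondecreasing. Moreover $\Theta$ satisfies the Kirchhoff condition and $\Delta\Theta\le\eta^2\Theta$. Therefore a fixed multiple of $\Lambda(t)e^{\nu\ep(t-\tau)}\Theta$ is an upper barrier for $\pm p$ on $0\le\tau\le t$.
\end{proof}

Part (a) shows that a moving source has little effect on $q$, because it spends little time near each point. Indeed, on $\R$, if $\dot\xi\ge c/2$, then
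\begin{equation}\label{moving}
\int_0^t\big[e^{-\eta|x-\xi(\tau)|}\big]^2d\tau\le C,\qquad
\int_0^t\big[\one_{\{x\le\xi(\tau)\}}\big]^2d\tau\le C\big(1+(\xi(t)-x_0)_+\big).
\end{equation}

\subsection{Scalar fronts on a half-line}

The next lemma is a version of the theorem of Fife and McLeod \cite{FM}. The boundary term in the barriers is as in \cite{GHS}.

\begin{lem}\label{lem:half}
There is $\delta_1>0$ such that for every $R>0$ there are a constant $C_R$ and a function $o_R(t)\to0$ $(t\to\infty)$ with the following property. Let $v$ be a bounded solution of \eqref{scalar} for $t>0$, $x>0$, such that
\[
|v(t,0)-1|\le\delta_1,\qquad -\delta_1\le v(0,x)\le1+\delta_1,\qquad v(0,x)\le\delta_1\ \text{ for }x\ge R .
\]
Then $v\le k/2$ for $x\ge ct+C_R$, and for each $t$ there is $|y|\le C_R$ such that
\[
|v(t,x)-\phi(x-ct-y)|\le o_R(t)+e^{-\eta x}\qquad(x\ge0).
\]
\end{lem}

\begin{proof}
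Let $r=2\delta_1(e^{-\eta t}+e^{-\eta x})$ and $v^\pm=\phi(x-\xi^\pm(t))\pm r$, where
\[
\dot\xi^\pm=c\pm K\delta_1\big(e^{-\eta t}+\min\{1,e^{-\eta\xi^\pm}\}\big).
\]
We have $|r_t-r_{xx}|\le kr$. Where $|x-\xi^\pm|$ exceeds a fixed constant, the bound $f'\le-k$ shows that $v^+$ is a supersolution and $v^-$ a subsolution. In the remaining zone the same holds if $K$ is large, since $|\phi'|$ is bounded below there. Choose $\delta_1\le k/16$ so small that $|\dot\xi^\pm-c|\le c/2$. If $\xi^+(0)$ and $-\xi^-(0)$ are large, depending on $R$, then $v^-\le v\le v^+$ on the parabolic boundary, hence everywhere. Also $\xi^\pm-ct$ is bounded.

This proves the first claim, and the second one outside a bounded window around $x=ct$. Take any sequence of such solutions and times $t_n\to\infty$, and translate by $(t_n,ct_n)$. A subsequence converges to an entire solution lying between two translates of $\phi(x-ct)$. Such a solution is itself a translate of $\phi(x-ct)$ \cite[Theorem 3.1]{BH}. This proves the second claim.
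\end{proof}

For fixed $t$, $\widehat u_i$ tends to $1$ along $\Omega_i$ and to $0$ along $\Omega_j$. Indeed, any limit along these paths is an entire solution on $\R$ that tends uniformly to $1$, respectively $0$, as $t\to-\infty$. If $\PR(i,j)=1$, then $\widehat u_i\ge1-\delta_1$ at a distant point of $\Omega_j$ for all large $t$, so Lemma~\ref{lem:half} applies beyond that point. With Dini's theorem we obtain the following.

\begin{cor}\label{cor:out}
If $\PR(i,j)=1$, there is $\xi_j(t)=ct+O(1)$ such that, for all large $R$,
\[
\limsup_{t\to\infty}\ \sup_{x_j\ge R}|\widehat u_i(t,x_j)-\phi(x_j-\xi_j(t))|\le Ce^{-\eta R}.
\]
If $\widehat v_i\equiv1$, then $\widehat u_i-\phi(x_j-\xi_j(t))\to0$ uniformly on $\Omega_j$, and $\widehat u_i\to1$ uniformly on $D\cup\Omega_i$.
\end{cor}

%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of the main results}\label{s:proof}

\subsection{Uniform stability on the line}\label{ss:stab}

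Fix a smooth nonincreasing function $\chi_0$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. For $0<\lambda<Z_0/8$, put $\ell=\lambda/\ep$ and $\chi(z)=\chi_0((z+Z)/\ell)$. For $|s|\le\ell/2$ define
\[
\Pi_s(z)=(U_s,W_s)(z):=(1-\chi(z))\,(U,W)(z)+\chi(z)\,(U,W)(z-s).
\]
Then $\Pi_s(\cdot-X)$ is a pulse whose front is at $X$ and whose back has been moved to $Y=X-Z+s$. We call $X$ and $Y$ its \emph{interfaces}. We prove a version of Theorem~\ref{thm:basin} with forcing.

\begin{prop}\label{prop:stab}
There are $\lambda,\delta_0,C>0$ and $0<\nu\le\gamma/8$ such that the following holds for small $\ep$. Let $(u,w)$, continuous in $t$ for the supremum norm, solve
\[
u_t=u_{xx}+f(u)-w+g,\qquad w_t=\ep(u-\gamma w)
\]
on $\R$ for $t$ in an interval starting at $0$. Suppose that $g$ is continuous, $\|g(t)\|\le\delta_0$, and
\[
\delta:=\|(u,w)(0)-\Pi_{s_0}(\cdot-X_0)\|+\ep|s_0|\le\delta_0 .
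\]
Then there are $C^1$ functions $X,s$ with $|X(0)-X_0|+|s(0)-s_0|\le C\delta$ and
\begin{equation}\label{stab}
\|(u,w)(t)-\Pi_s(\cdot-X)\|+\ep|s|+|\dot X-c_\ep|+|\dot s|
\le C\delta e^{-\nu\ep t}+C\sup_{\tau\le t}e^{-\nu\ep(t-\tau)}\|g(\tau)\| .
\end{equation}
Both interfaces move with speed in $[c/2,2c]$.
\end{prop}

\begin{proof}
Write $z=x-X$, $(p,q)=(u,w)-\Pi_s(z)$, $\alpha=\dot X-c_\ep$, $\beta=\dot s$ and $\sigma=\ep s$. We work on an interval $[0,T]$ on which
\begin{equation}\label{apriori}
\|p\|+\|q\|+|\sigma|+\|g\|\le\delta_*\le\lambda/2 .
\end{equation}
In this proof $C$ is independent of $\lambda$, provided $\ep$ and $\delta_*$ are small depending on $\lambda$. The letter $\theta$ denotes quantities that tend to $0$ as $\ep,\delta_*\to0$ with $\lambda$ fixed.

\medskip\noindent
\emph{Step 1: the equations.}
Let $\psi$ be the multiple of $e^{cz}\phi'$ with $\int\psi\phi'=1$. It is negative, decays exponentially, and solves $\psi''-c\psi'+f'(\phi)\psi=0$. We determine $X$ and $s$ by
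\begin{equation}\label{orth}
\int p\,\psi(x-X)\,dx=\int p\,\psi(x-Y)\,dx=0 .
\end{equation}
By (P1), the Jacobian of these conditions with respect to $(X,s)$ is $\big(\begin{smallmatrix}1&0\\-1&-1\end{smallmatrix}\big)+\theta$. Hence \eqref{orth} can be achieved at $t=0$ by changing $(X_0,s_0)$ by $O(\delta)$, and it can be maintained as long as \eqref{apriori} holds. A computation gives
\begin{align}
p_t&=p_{xx}+f'(U_s)p-q+\alpha U_s'+\beta\chi U'(z-s)+H,\label{peq}\\
q_t&=\ep(p-\gamma q)+\alpha W_s'+\beta\chi W'(z-s)+S,\label{qeq}
\end{align}
where
\[
S=c_\ep\chi'(z)\big(W(z-s)-W(z)\big),\qquad H=g+O(p^2)+\big(U_s''+c_\ep U_s'+f(U_s)-W_s\big).
\]
The last bracket vanishes unless $\ell\le z+Z\le2\ell$. In that zone $U'$ and $U''$ are $O(\ep)$ between $z$ and $z-s$, by \eqref{deriv}, so the bracket is $O(|\sigma|/\ell+\sigma^2)$. Thus $\|H\|\le\|g\|+\theta(\|p\|+|\sigma|)$. By \eqref{deriv} we also have
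\[
|W_s'|\le C\ep,\qquad |U_s'|+|\chi U'(z-s)|\le C\big(\ep+e^{-\eta|x-X|}+e^{-\eta|x-Y|}\big).
\]
Differentiate \eqref{orth}, and use (P1), the equation for $\psi$, and $f'(b-\phi)=f'(\phi)$. This gives
\begin{equation}\label{mod}
\alpha=\int q\,\psi(x-X)\,dx+e_1,\qquad \alpha+\beta=-\int q\,\psi(x-Y)\,dx+e_2,
\end{equation}
with $|e_1|+|e_2|\le C\|H\|+\theta(\|p\|+|\alpha|+|\beta|)$. In particular $|\alpha|+|\beta|\le C\delta_*$, so $\dot X$ and $\dot Y$ equal $c+\theta$.

Put
\[
m_0=-\int\psi>0,\qquad m_1=\frac{b-\gamma w^*}{c}>0,\qquad \nu=\min\Big\{\frac\gamma8,\frac{m_0m_1}2\Big\}.
\]
Let $|h|_*=\sup_{0\le t\le T}e^{\nu\ep t}\|h(t)\|$, and define
\[
\cM=|p|_*+|q|_*+|\alpha|_*+|\beta|_*+|\sigma|_*,\qquad \cD=\|p(0)\|+\|q(0)\|+|\sigma(0)|+|g|_* .
\]
We shall show that $\cM\le C\cD$.

\medskip\noindent
\emph{Step 2: the estimate for $p$.}
We claim that every bounded solution of $p_t=p_{xx}+f'(U_s)p+G$ that satisfies \eqref{orth} obeys
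\begin{equation}\label{scalarest}
|p|_*\le C(\|p(0)\|+|G|_*).
\end{equation}
If this fails, there is a sequence along which $\ep$, $\delta_*$, $1/\ell$ and the errors $\theta$ of Step 1 tend to $0$, while $|p|_*=1$ and $\|p(0)\|+|G|_*\to0$. Choose $(t_n,x_n)$ at which $P=e^{\nu\ep t}p$ satisfies $|P|\ge\frac12$. Since $f'(U_s)$ is bounded, $t_n\to\infty$.

Suppose that $x_n$ stays at bounded distance from $X(t_n)$ or from $Y(t_n)$ along a subsequence. In the frame of that interface, a further subsequence converges to a nonzero bounded ancient solution of
\[
P_t=P_{zz}+cP_z+f'(\phi)P,\qquad\int P\psi=0 .
\]
This is impossible, since the semigroup of this equation decays exponentially in the supremum norm on $\{\int P\psi=0\}$ \cite[Section 5.4]{He}. In the remaining case, \eqref{core} gives $f'(U_s)+\nu\ep\le-k/2$ on arbitrarily large parabolic neighborhoods of $(t_n,x_n)$. The maximum principle then gives $P(t_n,x_n)\to0$, again a contradiction. This proves \eqref{scalarest}, and so
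\begin{equation}\label{pest}
|p|_*\le C(|q|_*+|\alpha|_*+|\beta|_*+\cD)+\theta\cM .
\end{equation}

\medskip\noindent
\emph{Step 3: the estimate for $q$.}
Write $q=q_0+q_1$, where
\[
q_0(t,x)=\int_0^te^{-\gamma\ep(t-\tau)}S(\tau,x)\,d\tau .
\]
Since $|S|\le C|\sigma||\chi'|$ and $\dot X\ge c/2$, we have
\begin{equation}\label{q0}
|q_0|_*\le C|\sigma|_*,\qquad q_0=0\ \text{ for }z\ge-Z+2\ell .
\end{equation}
The pair $(p,q_1)$ solves \eqref{linear} with $\kappa=\max\{k,-f'(U_s)\}$ and
\begin{gather*}
A=(\kappa+f'(U_s))p-q_0+\alpha U_s'+\beta\chi U'(z-s)+H,\\
B=\ep^{-1}\big(\alpha W_s'+\beta\chi W'(z-s)\big).
\end{gather*}
By \eqref{core}, $\kappa+f'(U_s)$ vanishes at distance at least $L_0$ from the interfaces. For $z\ge0$ we have $|W'|/\ep\le C(|U|+|W|)\le Ce^{-\eta z}+\theta$. Therefore
\begin{align*}
e^{\nu\ep t}(|A|+|B|)\le{}&C\cD+\theta\cM+C\cM\big(e^{-\eta|x-X|}+e^{-\eta|x-Y|}\big)\\
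&+C|\alpha|_*\one_{\{z\le0\}}+C(|\beta|_*+|\sigma|_*)\one_{\{z\le-Z+2\ell\}} .
\end{align*}
Let $J(r)=\min\{1,\sqrt{\ep r_+}\}$. Lemma~\ref{lem:linear}(a) and \eqref{moving} give, at every point,
\begin{equation}\label{q1}
e^{\nu\ep t}|q_1|\le C\cD+\theta\cM+C|\alpha|_*J(-z)+C(|\beta|_*+|\sigma|_*)\,J(-Z+2\ell-z).
\end{equation}

\medskip\noindent
\emph{Step 4: the front.}
Insert \eqref{q0} and \eqref{q1} into the first identity in \eqref{mod}. Since $\int|\psi(z)|\sqrt{\ep|z|}\,dz\to0$ and $\psi$ decays exponentially, we get
\begin{equation}\label{alpha}
|\alpha|_*\le C\cD+\theta\cM .
\end{equation}

\medskip\noindent
\emph{Step 5: the back.}
Let $\cR$ denote any quantity bounded in absolute value by $C\cD+(C\sqrt\lambda+\theta)\cM$. If $|x-Y|\le\ell/4$, then $|z+Z|\le3\ell/4$. By \eqref{q1} and \eqref{alpha}, $q_1=e^{-\nu\ep t}\cR$ at such points. The second identity in \eqref{mod} now gives
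\begin{equation}\label{beta}
\beta=-\int q_0\,\psi(x-Y)\,dx+e^{-\nu\ep t}\cR .
\end{equation}

Let $t\ge t_*:=6\ell/c$ and $|x-Y(t)|\le\ell/4$. The zone $\ell\le z+Z\le2\ell$ has passed completely over $x$ during the time interval $[t-t_*,t]$, so
\[
\int_0^tc_\ep\chi'(x-X(\tau))\,d\tau=-1+\theta .
\]
On that interval $e^{-\gamma\ep(t-\tau)}=1+O(\lambda)$ and $|\sigma(\tau)-\sigma(t)|\le C\lambda\cM e^{-\nu\ep t}$. For $z$ in the zone, (P1), (P2) and \eqref{deriv} show that $(U,W)=(b,w^*)+O(\lambda)+\theta$ between $z$ and $z-s$. The equation for $W$ then yields
\[
W(z-s)-W(z)=\sigma\big(m_1+O(\lambda)+\theta\big).
\]
Hence $q_0(t,x)=-m_1\sigma(t)+e^{-\nu\ep t}\cR$. Since $\dot\sigma=\ep\beta$, \eqref{beta} becomes
\[
\dot\sigma=-\ep m_0m_1\sigma+\ep e^{-\nu\ep t}\cR\qquad(t\ge t_*).
\]
For $t\le t_*$ we have $|\sigma(t)|\le|\sigma(0)|+C\lambda\cM$. Since $\nu\le m_0m_1/2$, it follows that $|\sigma|_*=\cR$.

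\medskip\noindent
\emph{Step 6: conclusion.}
By \eqref{beta} and \eqref{q0}, $|\beta|_*=\cR$. Next $|q|_*=\cR$ by \eqref{q0}, \eqref{q1} and \eqref{alpha}, and $|p|_*=\cR$ by \eqref{pest}. Thus
\[
\cM\le C\cD+(C\sqrt\lambda+\theta)\cM .
\]
Choose first $\lambda$, and then $\delta_*$ and $\ep$, so that $C\sqrt\lambda+\theta\le\frac12$. Then $\cM\le C\cD$, which gives \eqref{stab} at time $T$. If $\delta_0$ is small, this improves \eqref{apriori}. By continuity, \eqref{apriori} and \eqref{stab} hold on the whole time interval.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:basin}]
Take $g=0$ and $X_0=s_0=0$. By \eqref{stab}, $X-c_\ep t$ has a limit $y$, and $|X-c_\ep t-y|+|s|\le C\delta\ep^{-1}e^{-\nu\ep t}$. It remains to note that $U'$ and $W'$ are uniformly bounded.
\end{proof}

\subsection{Quiet phases}\label{ss:quiet}

We reduce the problem on $\Omega$ to problems on $\R$ by joining $\Omega_i$ to each of the other outer paths. Let $\zeta$ be smooth, with $0\le\zeta\le1$, $\zeta=0$ for $x\le-1$ and $\zeta=1$ for $x\ge1$. For a solution $(u,w)$ on $\Omega$ and $j\ne i$, put
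\[
(u^j,w^j)(t,x)=\zeta(x)\,(u,w)|_{\Omega_j}(t,2+x)+(1-\zeta(x))\,(u,w)|_{\Omega_i}(t,2-x).
\]
The second equation in \eqref{FHN} is linear, so $(u^j,w^j)$ satisfies it exactly. The first one holds with a forcing term $g_j$ supported in $[-1,1]$. For any constant $u_0\in[-M,M]$,
\begin{equation}\label{g}
\|g_j(t)\|\le C\max_l\sup_{1\le x_l\le3}\big(|u-u_0|+|u_x|\big).
\end{equation}

\begin{prop}\label{prop:quiet}
There are $\delta_2,L,C>0$ with the following property. Let $(u,w)$ solve \eqref{FHN} on $\Omega$, and let $(u^0,w^0)(t)$ be a spatially constant solution. Suppose that at time $t_0$, for some numbers $X_j^0,s_j^0$,
\begin{align*}
\delta:={}&\sum_{j\ne i}\Big(\|(u^j,w^j)-\Pi_{s^0_j}(\cdot-X^0_j)\|+\ep|s^0_j|\Big)\\
&+\|(u,w)-(u^0,w^0)\|_\Theta+\max_l\sup_{\frac12\le x_l\le4}|u_x|\le\delta_2 ,
\end{align*}
and that all the interfaces are at distance at least $L+1$ from $0$. Let $X_j,s_j,Y_j$ be given by Proposition~\ref{prop:stab}, and put
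\begin{gather*}
d(t)=\min_{j\ne i}\min\{|X_j(t)|,|Y_j(t)|\},\\
E(t)=\sum_{j\ne i}\Big(\|(u^j,w^j)-\Pi_{s_j}(\cdot-X_j)\|+\ep|s_j|+|\dot X_j-c_\ep|+|\dot s_j|\Big)+\|(u,w)-(u^0,w^0)\|_\Theta .
\end{gather*}
These functions are defined until $d$ reaches $L$, and up to that time
\begin{equation}\label{quiet}
E(t)\le C\delta e^{-\nu\ep(t-t_0)}+C\sup_{t_0\le\tau\le t}e^{-\nu\ep(t-\tau)}e^{-\eta d(\tau)} .
\end{equation}
\end{prop}

We call this time interval a \emph{quiet phase}.

\begin{proof}
We use a continuity argument. Suppose that on $[t_0,t]$ we have $d\ge L$, $\|g_j\|\le\delta_0$ for all $j$, and $E\le\delta_3$, where $\delta_3$ is a small constant. For each $j$, the number $u^0$ is within $C\delta_3$ of $u^j(t,0)$, and hence of $U_{s_j}(-X_j)$. By \eqref{core}, one of the two intervals $I_\pm$ therefore contains $u^0$ and all the values of $u$ within distance $d-L_0$ of $D$.

Consequently $(p,q)=(u,w)-(u^0,w^0)$ solves \eqref{linear} with $B=0$ and with a bounded $A$ that vanishes within that distance of $D$. Thus $\|A\|_\Theta\le Ce^{-\eta d}$. By Lemma~\ref{lem:linear}(b), $\|(p,q)\|_\Theta$ is bounded by the right-hand side of \eqref{quiet}. Interior gradient estimates, the bound on $u_x$ at $t_0$, and \eqref{g} give the same bound for $\|g_j\|$. Proposition~\ref{prop:stab} then gives \eqref{quiet}.

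The right-hand side of \eqref{quiet} is at most $C(\delta_2+e^{-\eta L})$. For $\delta_2$ small and $L$ large, this improves the assumed bounds on $E$ and $g_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:incoming}: existence and \eqref{incoming}]
Fix $\ep$. For an incoming solution, take $(u^0,w^0)=0$, $X^0_j=2+c_\ep t_0$ and $s^0_j=0$. Then $\delta\to0$ as $t_0\to-\infty$, so we may assume that $\delta\le\ep$. In this quiet phase, $d$ decreases at a rate at least $c/2$. Integrating \eqref{quiet} gives
\[
|X_j(t)-2-c_\ep t|+|s_j(t)|\le C\big(\delta/\ep+e^{-\eta d(t)}\big).
\]
Hence the phase ends at a time that is bounded independently of $\ep$, and until then
\begin{equation}\label{approx}
\mathcal I(t)\le C\big(\delta/\ep+e^{\eta ct/2}\big).
\end{equation}
Letting $t_0\to-\infty$ proves \eqref{incoming}, since $\mathcal I$ is bounded.

For existence, solve \eqref{FHN} from $t_0=-n$ with the data $\zeta(x_i-6)(U,W)(-x_i+c_\ep n)$ on $\Omega_i$ and zero elsewhere. These solutions satisfy \eqref{approx} with $\delta\to0$ as $n\to\infty$. By parabolic estimates, their $u$-components converge locally uniformly along a subsequence. Their $w$-components then converge by the variation of constants formula. The limit is an incoming solution.
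\end{proof}

\subsection{Crossing the center graph}\label{ss:cross}

Consider a sequence $\ep=\ep_n\to0$ and corresponding solutions. Suppose that each has a quiet phase that ends at a time $t_n$, when one of the interfaces reaches $-L$. Suppose also that the lengths of these phases tend to infinity, and that during them
\begin{equation}\label{approach}
E(t_n+t)\le C\big(\delta_n+e^{\eta ct/2}\big),\qquad\delta_n\to0 .
\end{equation}
We speak of the \emph{front case} or the \emph{back case} according to the type of the arriving interface. Put $v=u$ in the front case and $v=b-u$ in the back case.

\begin{lem}\label{lem:cross}
Along a subsequence the following statements hold.
\begin{itemize}\setlength\itemsep{0pt}
\item[\rm(i)] $v(t_n+\cdot,\cdot)$ converges to a time translate of $\widehat u_i$, and $w(t_n+\cdot,\cdot)$ converges to $0$ (front case) or to $w^*$ (back case), locally uniformly in $\R\times\Omega$. In the front case, the convergence at each fixed time is uniform on $\Omega\setminus\Omega_i$.
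\item[\rm(ii)] If $\widehat v_i\equiv1$, there are $T_n\to\infty$ such that a new quiet phase starts at $t_n+T_n$, with $\delta\to0$ and $d(t_n+T_n)\to\infty$. In this phase the interfaces of the arriving type are positive for all $j\ne i$.
\end{itemize}
\end{lem}

\begin{proof}
Translate time so that $t_n=0$. The functions $u^j$ coincide for $x\le-1$. Hence, at $t=0$, the interfaces of the arriving type are bounded for all $j$. The interfaces of the other type are at distance of order $1/\ep$ from $0$; we call them \emph{remote}.

Let $\xi$ be any interface. By \eqref{approach}, along a subsequence, $\xi(t)-\xi(0)-ct$ converges locally uniformly on $t\le0$ to a function that has a finite limit as $t\to-\infty$. Moreover $\ep s_j(0)\to0$. This follows from $|\dot s_j|\le C$ and \eqref{approach} at $t=-T$, by letting $n\to\infty$ and then $T\to\infty$.

Let $x_n\in\Omega$ be arbitrary points, and pass to a further subsequence. Since $|w_t|\le C\ep$ and $|W_s'|\le C\ep$, the same use of \eqref{approach} shows that around $x_n$ the function $w$ converges, locally uniformly in space and time, to a constant $w_\infty\in[0,w^*]$. This constant is the limit of $W_{s_j(0)}(\cdot-X_j(0))$ at the corresponding points of $\R$. By parabolic estimates, $u$ converges around $x_n$ to a bounded entire solution $u_\infty$ of
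\[
u_t=\Delta u+f(u)-w_\infty ,
\]
on $\Omega$ if $x_n$ is bounded and on $\R$ otherwise. The behavior of $u_\infty$ as $t\to-\infty$, in the supremum norm, is determined by \eqref{approach}, (P1) and (P2). There are three cases.
\begin{enumerate}\setlength\itemsep{0pt}
\item \emph{$x_n$ is bounded.} Then $w_\infty=0$ in the front case and $w_\infty=w^*$ in the back case. By \eqref{cubic}, the limit of $v$ solves \eqref{scalar}. After a time shift it has the behavior in (S1) as $t\to-\infty$. By the maximum principle it lies strictly between $0$ and $1$. By (S1) it is a time translate of $\widehat u_i$.
\item \emph{$x_n$ stays at bounded distance from a remote interface.} Then $w_\infty$ is $0$ or $w^*$, and $u_\infty$, respectively $b-u_\infty$, approaches a traveling front of \eqref{scalar} as $t\to-\infty$. By (S1) for the graph $\R$, it equals that front.
\item \emph{Otherwise}, $u_\infty\to h_\pm(w_\infty)$ uniformly as $t\to-\infty$. Since this constant is linearly stable, $u_\infty$ equals it.
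\end{enumerate}
Cases 1 and 3 give (i).

Now let $\widehat v_i\equiv1$, and fix a large $T$. For each $j\ne i$ we choose new parameters $X'_j,s'_j$ as follows. The interface of the arriving type is placed at the position, at time $T$, of the outgoing front given by case 1 and Corollary~\ref{cor:out}. The remote interface is placed at the position, at time $T$, of the wave in case 2. These parameters differ from $X_j(0),s_j(0)$ by amounts that are bounded in $n$. In particular $\ep s'_j\to0$.

In cases 2 and 3, the functions $(u^j,w^j)(T)$ and $\Pi_{s'_j}(\cdot-X'_j)$ have the same local limit. In case 1, by Corollary~\ref{cor:out}, their limits differ by an amount that tends to $0$ uniformly as $T\to\infty$. Since the points $x_n$ were arbitrary,
\[
\lim_{T\to\infty}\ \limsup_{n\to\infty}\ \|(u^j,w^j)(T)-\Pi_{s'_j}(\cdot-X'_j)\|=0 .
\]
Let $(u^0,w^0)(T)$ be $(1,0)$ in the front case and $(b-1,w^*)$ in the back case. By case 1, Corollary~\ref{cor:out} and interior estimates, the remaining terms in $\delta$ tend to $0$ in the same double limit. The outgoing interfaces are at $cT+O(1)$. A diagonal choice of $T=T_n$ proves (ii).
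\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:incoming}]
For any sequence $\ep_n\to0$, the quiet phase of Section~\ref{ss:quiet} satisfies \eqref{approach}, and its end times are bounded. Lemma~\ref{lem:cross}(i) gives convergence, along a subsequence, to a time translate of $(\widehat u_i,0)$. By \eqref{incoming} and (P1), this translate is $(\widehat u_i,0)$ itself.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:split}]
It suffices to show that every sequence of incoming solutions with $\ep_n\to0$ has a subsequence along which the conclusion holds.

The first quiet phase ends with the arrival of the front. By Lemma~\ref{lem:cross}(ii), a second quiet phase starts at a time $t_0$, with $\delta\to0$, $d(t_0)\to\infty$ and $Y_j<0<X_j$. The fronts move away from $0$ and the backs move toward $0$, with speed in $[c/2,2c]$. So this phase ends with the arrival of a back, its length tends to infinity, and \eqref{quiet} implies \eqref{approach}.

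By Lemma~\ref{lem:cross}(ii) again, for large $n$ a third quiet phase starts, with $0<Y_j<X_j$. Now $d$ increases at a rate at least $c/2$, so this phase never ends. Fix $n$. By \eqref{quiet}, $E(t)\to0$ exponentially. Hence $s_j\to0$ and $X_j-c_\ep t$ converges, both exponentially. Therefore $(u^j,w^j)$ converges uniformly and exponentially to a translate of the traveling pulse.

This gives the result on $\{x_j\ge3\}$. Since the pulse decays exponentially as $z\to-\infty$, it also gives $(u,w)\to0$ on $\{x_i\ge3\}$, and $(u^j,w^j)(t,0)\to0$. On the rest of $\Omega$, $(u,w)$ is within $CE(t)$ of $(u^j,w^j)(t,0)$. This completes the proof.
\end{proof}

\subsection{Proof of conduction and block}\label{ss:last}

In Theorem~\ref{thm:conduction} we have no information on what happens far behind the leading edge. We therefore show that the leading edge sustains itself.

\begin{lem}\label{lem:step}
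There are $L_1,C_1>0$ such that for every small $\delta>0$ there are $T\ge4C_1/\delta$ and $0<\delta'\le\delta/2$ with the following property. Let $u_t=u_{xx}+f(u)-w$ on $[0,2T]\times[-L_1,\infty)$, with $|u|\le M$, $|w|\le\delta'$ and $|u(0,\cdot)-\phi|\le\delta_1/2$. Then $u\le k$ for $x\ge ct+C_1$. Moreover, for each $t\in[T,2T]$ there is $|y|\le C_1$ such that
\[
|u(t,x)-\phi(x-ct-y)|\le\delta/2\qquad(x\ge ct+y-1/\delta).
\]
\end{lem}

\begin{proof}
Let $v$ solve \eqref{scalar} with the same initial and boundary values as $u$; we extend the boundary values as a constant for $t\ge2T$. Then $|v|\le M$, and $|u-v|\le e^{CT}\delta'$ for $t\le2T$.

Let $\Psi^\pm$ solve $\Psi''+f(\Psi)=0$ with $\Psi^\pm(0)=1\pm\delta_1$ and $(\Psi^\pm)'(0)=0$. We may assume that $F(1-\delta_1)>0$. Then $\Psi^\pm$ is monotone in $|x|$ and reaches $\pm M$ within some distance $R_0$. Choose $L_1$ with $\phi(2R_0-L_1)\ge1-\delta_1/2$, and put $x_*=R_0-L_1$. Comparison with $\Psi^\pm(\cdot-x_*)$ gives $|v(t,x_*)-1|\le\delta_1$ for all $t$. So Lemma~\ref{lem:half} applies to $v$ on $x>x_*$, with a fixed $R$. It remains to choose first $T$ large and then $\delta'$ small.
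\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conduction}]
We may assume that $\delta\le\min\{\delta_1,c,1/L_1\}$. Let $T$ and $\delta'$ be as in Lemma~\ref{lem:step}. By Corollary~\ref{cor:out} and Theorem~\ref{thm:incoming}, there are $t_0$ and $X_0>L_1$, independent of $\ep$, such that for small $\ep$
\begin{equation}\label{induct}
|u(t_n,x_j)-\phi(x_j-X_n)|\le\delta_1/2\qquad(x_j\ge X_n-L_1)
\end{equation}
holds with $n=0$. Put $t_n=t_0+nT$. We show by induction that Lemma~\ref{lem:step} applies at every $t_n$, with the origin placed at a suitable point $X_n$.

Suppose that it has been applied at $t_0,\ldots,t_{n-1}$. It gives points $X_1,\ldots,X_n$ that satisfy \eqref{induct} and $|X_{m+1}-X_m-cT|\le C_1$. Their piecewise linear interpolation $\xi$ has slope at least $c/2$, and $u\in I_-$ on $\{x_j\ge\xi(t)+2C_1\}$ for $t_0\le t\le t_n$. Hence $(p,q)=(u,w)$ solves \eqref{linear} on $\Omega$ with $B=0$ and a bounded $A$ that vanishes on this set.

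Let $x_0\in\Omega_j$ with $x_0\ge X_n-L_1$. Then $[A(\tau)]^2\le C\min\{1,e^{-4\eta(x_0-\xi(\tau))}\}$, and the integral of this bound over $[t_0,t_n]$ is at most a constant. Lemma~\ref{lem:linear}(a) gives
\[
w(t_n,x_0)^2\le C[w(t_0)]^2+C\ep .
\]
By Theorem~\ref{thm:incoming}, the right-hand side tends to $0$ with $\ep$, uniformly in $n$ and $x_0$. Since $|w_t|\le C\ep$, we have $|w|\le\delta'$ on $[t_n,t_n+2T]\times[X_n-L_1,\infty)$ when $\ep\le\ep_0$, with $\ep_0$ independent of $n$. This completes the induction.

Lemma~\ref{lem:step} now gives the required estimate for all $t\ge t_0+T$. The position of the front differs from $ct$ by at most $C+C_1t/T$, which is at most $\delta t$ for large $t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:block}]
Choose $\tilde a\in(a_{ij},a)$, and let $\tilde v$ be the limit profile for the parameter $\tilde a$. It tends to $1$ along $\Omega_i$ and to $0$ along $\Omega_j$. For small $\delta$, the function $V=\tilde v+\delta$ satisfies
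\[
\Delta V+f(V)=f(\tilde v+\delta)-f(\tilde v)-(a-\tilde a)\tilde v(1-\tilde v)\le-k\delta .
\]
Indeed, this follows from \eqref{cubic} where $\tilde v\le k/2$ or $\tilde v\ge b$, and from the last term elsewhere.

By \eqref{incoming} and the bounds $U\le\phi+o(1)$ and $W\ge-o(1)$, there is $t_0<0$, independent of $\ep$, such that $u\le V$ and $w\ge-k\delta/2$ for all $t\le t_0$ and all small $\ep$. Since $|w_t|\le C\ep$, there is $\tau>0$ such that $w\ge-k\delta$ for $t\le\tau/\ep$. On that time interval $V$ is a supersolution of the first equation in \eqref{FHN}, so $u\le V$. Choose $R$ such that $\tilde v\le\delta$ for $x_j\ge R$. Then $u\le2\delta$ there, and $\delta$ is arbitrary.
\end{proof}

\begin{thebibliography}{99}\setlength\itemsep{0pt}

\bibitem{BH} H.~Berestycki and F.~Hamel, Generalized travelling waves for reaction-diffusion equations, Contemp. Math. 446 (2007), 101--123.

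\bibitem{Ca} G.~A.~Carpenter, A geometric approach to singular perturbation problems with applications to nerve impulse equations, J. Differential Equations 23 (1977), 335--367.

\bibitem{CRS} P.~Carter, B.~de Rijk and B.~Sandstede, Stability of traveling pulses with oscillatory tails in the FitzHugh--Nagumo system, J. Nonlinear Sci. 26 (2016), 1369--1444.

\bibitem{Ch} X.~Chen, Generation and propagation of interfaces in reaction-diffusion systems, Trans. Amer. Math. Soc. 334 (1992), 877--913.

\bibitem{FM} P.~C.~Fife and J.~B.~McLeod, The approach of solutions of nonlinear diffusion equations to travelling front solutions, Arch. Ration. Mech. Anal. 65 (1977), 335--361.

\bibitem{GR} S.~S.~Goldstein and W.~Rall, Changes of action potential shape and velocity for changing core conductor geometry, Biophys. J. 14 (1974), 731--757.

\bibitem{GHS} H.~Guo, F.~Hamel and W.-J.~Sheng, On the mean speed of bistable transition fronts in unbounded domains, J. Math. Pures Appl. 136 (2020), 92--157.

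\bibitem{Ha} S.~P.~Hastings, On the existence of homoclinic and periodic orbits for the FitzHugh--Nagumo equations, Quart. J. Math. Oxford 27 (1976), 123--134.

\bibitem{He} D.~Henry, Geometric Theory of Semilinear Parabolic Equations, Lecture Notes in Math. 840, Springer, 1981.

\bibitem{JM} S.~Jimbo and Y.~Morita, Entire solutions to reaction-diffusion equations in multiple half-lines with a junction, J. Differential Equations 267 (2019), 1247--1276.

\bibitem{Jo} C.~K.~R.~T.~Jones, Stability of the travelling wave solution of the FitzHugh--Nagumo system, Trans. Amer. Math. Soc. 286 (1984), 431--469.

\bibitem{JKL} C.~K.~R.~T.~Jones, N.~Kopell and R.~Langer, Construction of the FitzHugh--Nagumo pulse using differential forms, in: Patterns and Dynamics in Reactive Media, IMA Vol. Math. Appl. 37, Springer, 1991, 101--115.

\bibitem{MJ} H.~Matano and S.~Jimbo, Front propagation on a general metric graph, arXiv:2505.24418.

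\bibitem{MOS} Y.~Mori, T.~Ogawa and C.~Sintavanuruk, Stationary bistable fronts on a periodic necklace graph: existence, stability and multiplicity, arXiv:2610.32917.

\bibitem{Pa1} J.~P.~Pauwelussen, Nerve impulse propagation in a branching nerve system: a simple model, Physica D 4 (1981), 67--88.

\bibitem{Pa2} J.~P.~Pauwelussen, One way traffic of pulses in a neuron, J. Math. Biol. 15 (1982), 151--171.

\bibitem{RS} J.~Rauch and J.~Smoller, Qualitative theory of the FitzHugh--Nagumo equations, Adv. Math. 27 (1978), 12--44.

\bibitem{TBS} A.~Talidou, A.~Burchard and I.~M.~Sigal, Near-pulse solutions of the FitzHugh--Nagumo equations on cylindrical surfaces, J. Nonlinear Sci. 31 (2021).

\bibitem{Te} D.~Terman, Threshold phenomena for a reaction-diffusion system, J. Differential Equations 47 (1983), 406--443.

\bibitem{Ya} E.~Yanagida, Stability of fast travelling pulse solutions of the FitzHugh--Nagumo equations, J. Math. Biol. 22 (1985), 81--104.

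\end{thebibliography}

\end{document}
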